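\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\WP}{\mathrm{wp}}
\newcommand{\Thu}{\mathrm{Thu}}

\begin{document}

\title[Random surfaces weighted by the Mirzakhani function]{Short geodesics and expansion of random hyperbolic surfaces weighted by the Mirzakhani function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighting the Weil--Petersson measure on the moduli space $\mathcal M_g$ by the Mirzakhani function $B$ gives the distribution of the surfaces met along a typical earthquake path. We determine the large genus limit of the length spectrum of these random surfaces. It is a Poisson process, different from the Weil--Petersson one, whose intensity is a series over the zeros of the harmonic number function. This answers a question of Arana-Herrera and Athreya for closed surfaces. We also prove that, with probability tending to one, these surfaces have a uniform spectral gap and logarithmic diameter, and we bound the variance of $B$ from below.
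\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirzakhani proved in \cite{Mir08b} that the number of simple closed geodesics of length at most $L$ on a closed hyperbolic surface $X\in\mathcal M_g$ is asymptotic to $c_gB(X)L^{6g-6}$. The constant $c_g$ depends only on the genus. The geometry of $X$ enters through the \textit{Mirzakhani function}
\[
B(X):=\mu_{\Thu}(\{\lambda\in\mathcal{ML}_g \mid \ell_\lambda(X)\le 1\}),
\]
where $\mu_{\Thu}$ is the Thurston measure on the space of measured laminations. Let $b_g$ be the integral of $B$ for the Weil--Petersson measure $\widehat\mu_{\WP}$. This paper studies the probability measure
\[
\PP_g:=B\,\widehat\mu_{\WP}/b_g
\]
on $\mathcal M_g$, whose expectation we denote by $\E_g$. It arises in several ways.
\begin{enumerate}
\item It is the limiting law of a surface sampled in proportion to its number of simple closed geodesics of length at most $L$, as $L\to\infty$ \cite{Mir08b}.
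\item Almost every earthquake path equidistributes for it. Mirzakhani's conjugacy makes it the hyperbolic counterpart of the Masur--Veech measure on quadratic differentials \cite{Mir08a}.
\item It is the limiting law of a surface glued from pairs of pants with long random cuffs and random twists \cite{Mir07,AH}.
\end{enumerate}

Arana-Herrera and Athreya proved that $B$ is square-integrable, and in \cite[\S5]{AA} they proposed to describe the geometry of $\PP_g$-random surfaces as $g\to\infty$. They asked in particular for the probability of a short geodesic (Question 5.5) and for the variance of $B$ (Question 5.4).

The model for this problem is the unweighted theory. Mirzakhani \cite{Mir13} showed that Weil--Petersson random surfaces have Cheeger constant bounded below and diameter of order $\log g$. Their short geodesics are described by the next theorem, in which $N_A(X)$ is the number of primitive unoriented closed geodesics on $X$ with length in $A$.

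\begin{theorem}\cite{MP}\label{t:MP}
Let $A_1,\dots,A_p\subseteq\R_{>0}$ be disjoint bounded intervals. Under the normalized Weil--Petersson measure, $N_{A_1},\dots,N_{A_p}$ converge in distribution as $g\to\infty$ to independent Poisson variables of means $\int_{A_i}\Lambda_{\WP}$, where
\[
\Lambda_{\WP}(\ell):=\frac{e^\ell-1}{2\ell}\,(1-e^{-\ell}).
\]
\end{theorem}

These results rest on the product structure of the Weil--Petersson measure under cutting along a multi-curve. The function $B$ does not factor under cutting, so their proofs do not apply to $\PP_g$.

\medskip
\textit{Main results.} Let $\gamma_0$ be Euler's constant and consider the harmonic number function
\[
H(s):=\frac{\Gamma'(1+s)}{\Gamma(1+s)}+\gamma_0=\sum_{j\ge1}\frac{s}{j(j+s)}.
\]
It vanishes at $0$ and at one point $-r_j$ of each interval $(-j-1,-j)$, $j\geq 1$. For instance $r_1=1.567\ldots$. Set
\[
K(\ell):=1-\sum_{j\ge1}\left(e^{-j\ell}-e^{-r_j\ell}\right),\qquad
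\Lambda(\ell):=\frac{e^\ell-1}{2\ell}\,K(\ell).
\]

\begin{theorem}\label{t:poisson}
Let $A_1,\dots,A_p\subseteq\R_{>0}$ be disjoint bounded intervals. Under $\PP_g$, the variables $N_{A_1},\dots,N_{A_p}$ converge in distribution as $g\to\infty$ to independent Poisson variables of means $\int_{A_i}\Lambda$.
\end{theorem}

This answers \cite[Question 5.5]{AA} for closed surfaces, with no smallness assumption on the length.

\begin{corollary}\label{c:sys}
For every $\epsilon>0$, the $\PP_g$-probability that $X$ has a simple closed geodesic of length at most $\epsilon$ converges as $g\to\infty$ to
\[
1-\exp\left(-\int_0^\epsilon\Lambda(\ell)\,d\ell\right).
\]
As $\epsilon\to0$ this limit is asymptotic to $\epsilon/(2|\log\epsilon|)$.
\end{corollary}

The Weil--Petersson counterpart of the last quantity is $\epsilon^2/4$. Thus weighting by $B$ strongly favors short curves. Our second theorem shows that it does not create bottlenecks at any scale.

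\begin{theorem}\label{t:iso}
There is a universal $c>0$ such that the following holds with $\PP_g$-probability tending to $1$. Every simple multi-geodesic that cuts $X$ into two connected pieces, the smaller of area $2\pi q$, has length at least
\[
c\,q\log\left(\frac{2g-2}{q}\right).
\]
\end{theorem}

\begin{corollary}\label{c:exp}
There are universal $c,C>0$ such that, with $\PP_g$-probability tending to $1$, the Cheeger constant and the first positive Laplace eigenvalue of $X$ are at least $c$, its separating simple closed geodesics have length at least $c\log g$, and its diameter is at most $C\log g$.
\end{corollary}

Theorem \ref{t:poisson} also describes how $B$ depends, on average, on the length spectrum. Let $\Pi$ be a Poisson process of intensity $\Lambda_{\WP}$ and set
\[
W:=\frac{\sqrt6}{\pi}\prod_{\ell\in\Pi}\frac{K(\ell)}{1-e^{-\ell}},\qquad
\kappa:=\int_0^\infty\frac{e^\ell}{2\ell}\left(K(\ell)-1+e^{-\ell}\right)^2d\ell .
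\]
Write $\E_{\WP}$ and $\mathbf{Var}_{\WP}$ for the Weil--Petersson mean and variance on $\mathcal M_g$.

\begin{theorem}\label{t:var}
The product $W$ converges almost surely and $0<\kappa<\infty$. If $F$ is a bounded function of the counts $N_A$ in finitely many bounded intervals, then
\[
\lim_{g\to\infty}\frac{\E_{\WP}(B\cdot F)}{\E_{\WP}(B)}=\E(W\cdot F(\Pi)).
\]
Moreover,
\[
\liminf_{g\to\infty}\frac{\mathbf{Var}_{\WP}(B)}{\E_{\WP}(B)^2}\ge e^\kappa-1 .
\]
\end{theorem}

\begin{remark}
We expect the last bound to be the true limit, but we prove no matching upper bound. Question 5.4 of \cite{AA} is therefore answered only in part.
\end{remark}

Both main proofs write $B$ as an integral over laminations $\lambda$ and cut $X$ and $\lambda$ together along a multi-curve. The lamination becomes a weighted system of arcs, and we use the shear coordinates of these same arcs on the cut surface. This reduces matters to exponential integrals over cones defined by triangle inequalities. A positivity property of the characters of $\mathrm{SO}(3)$ then gives a bound uniform in the topology. In large genus, the nearly tight inequalities form a Poisson process, and the limit can be computed exactly.

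The outer structure of the arguments, a union bound and the method of moments, follows \cite{Mir13,MP}. The only asymptotic input is Aggarwal's theorem on Masur--Veech volumes \cite{Agg}. The character formula is familiar from spin networks, see \cite{CM}. Poisson limits for the flat geometry of random translation surfaces were found in \cite{MRR,BRV}. The form of the answer was suggested by the Markovian triangulation of Curien and Werner \cite{CW}, and the zeros of $H$ also govern the critical beta-splitting tree \cite{AJ}. No result of these last four papers is used.

\medskip
\textit{Organization of the paper.} Section 2 sets up coordinates and collects volume estimates. Section 3 proves the uniform bound and Theorem \ref{t:iso}. Section 4 proves Theorem \ref{t:poisson} and the remaining statements. Section 5 lists open questions.

\section{Background material}

\textit{Notation.} The letter $C$ denotes universal constants that may change from line to line. Subscripts indicate dependence on parameters. The sum of the entries of a non-negative vector $v$ is $|v|$. Integrals over moduli spaces are orbifold integrals. For a surface of genus $g$ with $n$ cusps or boundary components we write $h=2g-2+n$.

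\medskip
\textit{Volumes.} The measure $\mu_{\Thu}$ is normalized by counting integral multi-curves. Let $\nu_{\Thu}:=2^{h-1}\mu_{\Thu}$, which is Lebesgue measure in Dehn--Thurston coordinates \cite[\S2]{AA}. By homogeneity,
\[
Z(X):=\int e^{-\ell_\lambda(X)}\,d\nu_{\Thu}(\lambda)=2^{h-1}(6g-6+2n)!\,B(X).
\]
Let $b_{g,n}$ and $z_{g,n}$ be the integrals of $B$ and $Z$ over $\mathcal M_{g,n}$, with $z_{0,3}=1$ and $z_g=z_{g,0}$. Then $\PP_g=Z\,\widehat\mu_{\WP}/z_g$.

The Masur--Veech volume of the principal stratum is
\[
2^{4g-2+n}(4g-4+n)!\,(6g-6+2n)\,b_{g,n},
\]
see \cite{Mir08a,DGZZ}. By \cite[Theorem 1.7]{Agg} it is asymptotic to $\pi^{-1}2^{n+2}(8/3)^{4g-4+n}$ for fixed $n$. Stirling's formula turns this into
\begin{equation}\label{e:agg}
z_{g,n}\sim (48\pi^3)^{-1/2}\,24^h\,h!\,h^{-3/2}\qquad(n\text{ fixed},\ g\to\infty).
\end{equation}
In particular $z_{g-k,2k}/z_g\to1$ for fixed $k$. For large $n$ a crude bound suffices.

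\begin{lemma}\label{l:crude}
Whenever $h\geq1$ we have $z_{g,n}\le C(Ch)^{n/2}\,24^h\,h!$.
\end{lemma}

\begin{proof}
Let $P_{g,n}(t;L)$ be the integral over $\mathcal M_{g,n}(L)$ of $\sum_\alpha e^{-t\ell_\alpha}$, summed over all integral multi-curves. By Mirzakhani's integration formula it is a polynomial in $L$ and $1/t$ with non-negative coefficients. Moreover $t^{6g-6+2n}P_{g,n}(t;0)\to2^{1-h}z_{g,n}$ as $t\to0$, by \cite[Theorem 5.3]{Mir08b}. Marking a non-separating component of weight one in $\alpha$ gives
\[
(3g+n)P_{g+1,n}(t;0)\ge\frac12\int_0^\infty xe^{-tx}P_{g,n+2}(t;x,x,0)\,dx\ge\frac{P_{g,n+2}(t;0)}{2t^2}.
\]
Hence $z_{g,n+2}\le3h\,z_{g+1,n}$, where $h=2g+n$ for both surfaces. Iterate until $n\le1$ and apply \eqref{e:agg}.
\end{proof}

\textit{Arc coordinates.} Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be an ordered, oriented simple multi-curve on a closed surface of genus $g\ge3$. Cutting along it gives a surface $\Sigma$ with $n=2k$ boundary components $\partial_\iota$. Let $z_\Sigma$ be the product of the numbers $z_{g',n'}$ over the components of $\Sigma$. For $v\in\R^k$, the vector $\bar v\in\R^n$ assigns $v_i$ to both sides of $\gamma_i$.

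A maximal system $G$ of disjoint essential arcs cuts $\Sigma$ into hexagons. Let $E$ be its set of arcs. We call the three sides of a hexagon that lie on $\partial\Sigma$ its \textit{corners}, so ends of arcs and corners alternate along each $\partial_\iota$. The symbol $\sum_G$ denotes the sum over such systems, with weights $1/|\mathrm{Aut}\,G|$, modulo mapping classes preserving each $\partial_\iota$.

Let $\delta_a$, $a\in E$, be the standard basis of $\R^E$, and let $e_\iota\in\R^E$ record the number of ends of each arc on $\partial_\iota$. Put $\partial w:=(w\cdot e_\iota)_\iota\in\R^n$. Normalize the Lebesgue measures $\sigma_m$ on the parallel affine spaces $\{\partial w=m\}$ by $d\sigma_m\,dm=2^h\,dw$. This is Kontsevich's normalization.

Almost every $\lambda\in\mathcal{ML}_g$ meets $\Sigma$ in a maximal arc system with weights $w\in\R_{>0}^E$. These satisfy $\partial w=\bar m$, where $m_i=i(\lambda,\gamma_i)$. The lamination is determined by these data and by twists $\theta\in\R^k$, with a Dehn twist acting by $\theta_i\mapsto\theta_i+m_i$. In these coordinates
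\begin{equation}\label{e:thu}
d\nu_{\Thu}=d\sigma_{\bar m}(w)\,dm\,d\theta .
\end{equation}
To check the constant, suppose $\Sigma$ has $p$ components. Then $\partial(\Z^E)$ consists of the integer vectors with even sum on each component. So a proportion $2^{1-p}$ of the $m\in\Z^k$ have integer points in their fiber, and there these points have density $2^{p-h}$ for $\sigma_{\bar m}$.

\medskip
\textit{Corner coordinates.} If a corner $j$ lies between the sides $a,b$ of its hexagon and opposite the side $c$, define for $x\in\R^E$
\[
y_j(x):=\tfrac12(x_a+x_b-x_c).
\]
Given a function $\varphi$ on the ends of arcs, define $\widehat\varphi\in\R^E$ by summing $\varphi$ over the two ends of each arc. Then $w\cdot\widehat\varphi$ is the $w$-weighted sum of $\varphi$ over all ends. Directly from the definition,
\begin{equation}\label{e:raise}
y_j(\widehat\varphi)=(\text{mean of $\varphi$ on the two ends adjacent to }j)\pm\tfrac12\Delta'\pm\tfrac12\Delta'',
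\end{equation}
where $\Delta',\Delta''$ are the jumps of $\varphi$ across the other two corners of the hexagon. In particular, adding $te_\iota$ to $x$ adds $t$ to $y_j$ on $\partial_\iota$ and changes no other $y_j$.

Intersection numbers with the arcs identify the cone $\mathcal C_G:=\{x\mid y_j(x)\ge0\ \forall j\}$ with $\mathcal{ML}(\Sigma)\times\R^n_{\ge0}$. The first factor consists of laminations in the interior, and the second records multiples of the boundary curves $e_\iota$. Let $\mathrm{sh}_a(x)$ be the difference of the $y_j(x)$ before and after an end of $a$, for the boundary orientation. Both ends give the same value. The linear map $\mathrm{sh}\colon\R^E\to\ker\partial$ is onto, has kernel spanned by the $e_\iota$, and identifies $\mathcal{ML}(\Sigma)$ with $\ker\partial$, see \cite{FG}.

We normalize $dx$ as the product of $\nu_{\Thu}$ on $\ker\partial$ and Lebesgue measure in the coefficients of the $e_\iota$, and set
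\[
V_G(w):=\int_{\mathcal C_G}e^{-w\cdot x}\,dx .
\]
If $\partial w=m$, then $V_G(w)\prod_\iota m_\iota$ is the analogue of $Z$ for the metric ribbon graph dual to $(G,w)$. The integral of this analogue for the Kontsevich measure equals $z_\Sigma$, whatever the boundary lengths, see \cite{ABC} and \cite[\S1.2]{BCD}. That is, for all $m\in\R^n_{>0}$,
\begin{equation}\label{e:mass}
\sum_G\int_{w>0}V_G(w)\,d\sigma_m(w)=\frac{z_\Sigma}{\prod_\iota m_\iota}.
\end{equation}
(If $\Sigma$ has a pair of pants component, the left side vanishes on finitely many hyperplanes. In that case we only use the inequality $\le$.)

\medskip
\textit{Shear coordinates.} Let $\mathcal T_\Sigma(L)$ be the Teichm\"uller space with boundary lengths $L\in\R^n_{>0}$. For $Y\in\mathcal T_\Sigma(L)$, let $\ell_a$ be the length of the orthogeodesic homotopic to $a$. Basmajian's identity \cite{Bas} says that the numbers $2\log\coth(\ell_a/2)$, summed over all ends of orthogeodesics on $\partial_\iota$, add up to $L_\iota$. Hence
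\begin{equation}\label{e:bas}
\sum_{a\in E}\log\coth(\ell_a/2)\le |L|/4,\qquad
\tanh(\ell_a/2)\ge e^{-L_\iota/2}\ \text{ if $a$ meets }\partial_\iota .
\end{equation}

Choose a direction on each $\partial_\iota$ and spin the arcs of $G$ in these directions. This gives an ideal triangulation of the interior of $Y$. Its shears identify $\mathcal T_\Sigma(L)$ with $\{s\in\R^E\mid\partial s=(\pm L_\iota)_\iota\}$, with signs given by the directions. The Weil--Petersson Poisson structure has constant coefficients in these coordinates and agrees with Thurston's. So $\mu_{\WP}$ is the translate of the measure $\nu_{\Thu}$ on $\ker\partial$, see \cite{PP,FG}.

Choose also a \textit{base corner} on each $\partial_\iota$. Starting after it, number the ends on $\partial_\iota$ as $1,\dots,N$ in the chosen direction, so that corner $j$ lies between ends $j$ and $j+1$. Lift $\partial_\iota$ to the imaginary axis of the upper half plane, directed toward $\infty$. In this \textit{chart} the spun arcs are vertical lines at Euclidean distances $\xi_1<\xi_2<\cdots$ from the axis, with $\xi_{j+N}=e^{L_\iota}\xi_j$. Give each of the ends $1,\dots,N$ the horocycle at height $1$.

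\begin{lemma}\label{l:chart}
There is $u\in\R^E$ such that the surface with shears $\mathrm{sh}(x)+u$ lies in $\mathcal T_\Sigma(L)$ and, with suitably scaled charts, has the following properties.
\begin{enumerate}
\item For $1\le j\le N$ we have $\xi_{j+1}-\xi_j=e^{-y_j(x)+\eta_j}$.
\item The signed distance between the horocycles of the two ends of $a$ is $x_a+\eta_a$.
\item If these ends have positions $\xi,\xi'$, then $\cosh\ell_a=2e^{x_a+\eta_a}\xi\xi'\pm1$. In particular
\begin{equation}\label{e:arc}
\ell_a\ge x_a+\eta_a+\log\xi+\log\xi' .
\end{equation}
\end{enumerate}
The constants $\eta_j,\eta_a$ do not depend on $x$. They vanish outside the hexagons containing base corners, and their absolute values sum to at most $C|L|$.
\end{lemma}

\begin{proof}
Take $u=\sum_\iota\pm L_\iota(\delta_a+\delta_b-\delta_c)/2$, where the base corner of $\partial_\iota$ lies between $a,b$ and opposite $c$. The logarithm of the ratio of two consecutive gaps $\xi_{j+1}-\xi_j$ is the shear of the arc between them, with the sign of the direction. As we go around $\partial\Sigma$, the $\iota$-th term of $u$ contributes $L_\iota/2$ both on entering and on leaving the base corner. At each other corner of that hexagon, it contributes opposite amounts $\pm L_\iota/2$ on entering and on leaving. This gives the boundary lengths and (1).

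In an ideal triangle, the distance between horocycles at two vertices is minus the logarithm of the product of their lengths inside the triangle. This gives (2).

In the chart of the first end of $a$, the horocycle of the second end therefore has diameter $e^{-x_a-\eta_a}$. So the boundary geodesic at the second end has endpoints $\xi$ and $\xi\pm e^{-x_a-\eta_a}/\xi'$. Computing its distance to the axis gives (3).
\end{proof}

Adding $te_\iota$ to $x$ leaves the surface unchanged and rescales the chart of $\partial_\iota$ by $e^{-t}$.

\section{Expansion of random surfaces}

\textit{An integration formula.} A point $X\in\mathcal T_g$ is given by the lengths $\ell\in\R^k_{>0}$ of $\gamma$, a surface $Y\in\mathcal T_\Sigma(\bar\ell)$, and twists $\tau\in\R^k$. By Wolpert's formula, $d\mu_{\WP}(X)=d\mu_{\WP}(Y)\,d\ell\,d\tau$. Unfolding to the quotient of $\mathcal T_g\times\mathcal{ML}_g$ by the stabilizer of $\gamma$ and using \eqref{e:thu}, we get for measurable $f\geq0$
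\begin{equation}\label{e:unfold}
\E_g\sum_{\gamma'\in\mathrm{Mod}_g\cdot\gamma}f(\ell_{\gamma'_1},\dots,\ell_{\gamma'_k})
=\frac1{z_g}\int_{\R_{>0}^k}\int_{\R_{>0}^k} f(\ell)D_\gamma(\ell,m)\,dm\,d\ell,
\end{equation}
where
\[
D_\gamma(\ell,m):=\sum_G\int_{w>0}\!d\sigma_{\bar m}(w)\int_{\mathcal T_\Sigma(\bar\ell)}\!d\mu_{\WP}(Y)\int_{\prod[0,m_i)}\!d\theta\int_{\R^k}\!d\tau\ e^{-\ell_\lambda(X)}.
\]
The main estimate of this section is uniform in $g$, $k$ and the type of $\gamma$.

\begin{proposition}\label{p:bound}
For all $\ell,m\in\R^k_{>0}$,
\[
D_\gamma(\ell,m)\le z_\Sigma\,e^{C(k+|\ell|)}\prod_{i=1}^k(1+m_i)\exp\left(-m_ie^{-\ell_i/2}\right).
\]
\end{proposition}

Its proof takes three lemmas. The first removes the twists.

\begin{lemma}\label{l:twist}
Given $G,w,Y,\theta$, there is $\tau^0\in\R^k$ such that for all $\tau$,
\[
\sum_i\frac{m_i}2\left(|\tau_i-\tau_i^0|-3\ell_i-6\right)_+\le\ell_\lambda(X)-\sum_aw_a\ell_a\le\sum_im_i\left(|\tau_i-\tau_i^0|+\ell_i\right).
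\]
In particular, $\int e^{-\ell_\lambda(X)}d\tau\le e^{-\sum w_a\ell_a}\prod_i(6\ell_i+12+4/m_i)$.
\end{lemma}

\begin{proof}
The geodesic $\gamma$ cuts the leaves of $\lambda$ into segments, and those homotopic to $a$ have total measure $w_a$. Consider a leaf crossing a lift of $\gamma_i$. Let $f^+$ and $f^-$ be the positions on this lift of the feet of the orthogeodesics homotopic to the two adjacent segments. Both are monotone functions of the leaf and increase by $\ell_i$ over a period, and twisting along $\gamma_i$ translates $f^+-f^-$. So for a suitable $\tau^0_i$, the quantity $|f^+-f^-|$ is within $\ell_i$ of $|\tau_i-\tau_i^0|$ for every leaf. Joining consecutive orthogeodesics along $\gamma$ proves the upper bound.

Now let a segment of length $d$, homotopic to $a$, end at distances $p,p'$ from the feet. Then $d\ge\ell_a$ and
\[
\cosh d\ge\cosh\ell_a\cosh p\cosh p'-\sinh p\sinh p'\ge\tfrac18e^{\ell_a+p+p'}(1-e^{-\ell_a})^2 .
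\]
If the first endpoint is on $\gamma_i$, then \eqref{e:bas} gives $1-e^{-\ell_a}\ge e^{-\ell_i/2}$, and so $d-\ell_a\ge(p-\ell_i-3)_+$. Average this over the two endpoints and integrate over segments. At each crossing, the distances to the two feet add up to at least $|f^+-f^-|$. This proves the lower bound.
\end{proof}

\textit{Relaxing the triangle inequalities.} The next lemma bounds the cost of enlarging $\mathcal C_G$, with no dependence on the number of arcs.

\begin{lemma}\label{l:so3}
Let $w\in(0,1]^E$ and assign an integer $n_v\ge0$ to each hexagon $v$. Let $\mathcal C'$ be the set of $x$ such that $y_j(x)\ge-n_v$ whenever $j$ is a corner of $v$. Then
\[
\int_{\mathcal C'}e^{-w\cdot x}\,dx\le e^{C(|w|+\sum n_v)}\,V_G(w).
\]
\end{lemma}

\begin{proof}
We may rescale $dx$ so that $\Z^E$ has covolume one. Let $S_0$ be the sum of $e^{-w\cdot x}$ over $\mathcal C_G\cap\Z^E$. Let $S_1$ be the same sum over the $x\in\Z_{\ge0}^E$ with $2y_j(x)\ge-4n_v$ at the corners of each $v$.

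If $x\in\mathcal C_G$, then $x+[1,2)^E\subseteq\mathcal C_G$. So $S_0\le e^{2|w|}V_G(w)$. Next, for $x\in\mathcal C'$ put $x'_a=\lfloor x_a\rfloor+2+2\min(n_v,n_{v'})$, where $v,v'$ are the hexagons adjacent to $a$. As $x_a$ is the sum of two of the $y_j$ in either hexagon, $x'\geq0$, and $x'$ is counted in $S_1$. Hence the integral over $\mathcal C'$ is at most $e^{2|w|+6\sum n_v}S_1$. It remains to compare $S_1$ with $S_0$.

Let $\chi_p$ be the character of $\mathrm{SU}(2)$ of spin $p\in\frac12\Z_{\ge0}$. For $-1<r<1$, Cauchy's identity gives
\[
\sum_pr^{2p}\chi_p(U)\chi_p(U')=\frac{1-r^2}{\det(1-r\,U\otimes U')}>0 .
\]
Averaging over $r=\pm e^{-w_a/2}$ shows that
\[
P_a(U,U'):=\sum_{p\in\Z_{\ge0}}e^{-w_ap}\chi_p(U)\chi_p(U')
\]
is a positive function on $\mathrm{SO}(3)^2$. Attach a Haar-distributed variable $U_v\in\mathrm{SO}(3)$ and a class function $f_v$ to each hexagon $v$. Writing $a,b,c$ for the sides of $v$,
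\[
\int\prod_aP_a(U_v,U_{v'})\prod_vf_v(U_v)\,dU=\sum_{x\in\Z^E_{\ge0}}e^{-w\cdot x}\prod_v\int_{\mathrm{SO}(3)}\chi_{x_a}\chi_{x_b}\chi_{x_c}f_v .
\]
By the Clebsch--Gordan rule, the right side equals $S_0$ when all $f_v=1$. It is at least $S_1$ when $f_v=\chi_0+\chi_1+\dots+\chi_{4n_v}$. In that case $|f_v|\le(4n_v+1)^2$, so positivity of the $P_a$ gives $S_1\le S_0\prod_v(4n_v+1)^2$.
\end{proof}

\begin{lemma}\label{l:light}
If $w\in(0,1]^E$ and $\partial w=m\in\R^n$, then
\[
\int_{\mathcal T_\Sigma(L)}e^{-\sum w_a\ell_a}\,d\mu_{\WP}\le e^{C(n+|L|)-|m|}\,V_G(w)\prod_\iota m_\iota .
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{l:chart}, representing each surface by the unique $x$ for which $\xi_1=1$ in every chart. Divide the ends $1,\dots,N$ on each $\partial_\iota$ into consecutive blocks of weight at most $2$, all but the last of weight at least $1$. The total number $b$ of blocks satisfies $n\le b\le|m|+n$.

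Let $R\ge1$ be a constant to be chosen. For a block $\beta=\{j_0\le j<j_1\}$ put
\[
\rho_\beta:=\log(\xi_{j_1}/\xi_{j_0}),\qquad
\varphi_\beta:=\left\lceil\log\xi_{j_0}+\max\{-R,\log(e^{\rho_\beta}-1)\}\right\rceil .
\]
Then $\sum\rho_\beta=|L|$, and for $j\in\beta$,
\begin{equation}\label{e:prof}
\xi_{j+1}-\xi_j\le e^{\varphi_\beta},\qquad
0\le\varphi_\beta+R-\log\xi_{j_0}\le1+C_R\rho_\beta .
\end{equation}
Start from the value $-R$ on each boundary component and list the increments of the integers $\varphi_\beta$. By \eqref{e:prof}, their absolute values sum to at most $M:=b+C_R|L|$, after increasing $C_R$. So at most $8^M$ functions $\varphi$ occur.

Fix one of them, view it as a function on ends, and put $x'=x+\widehat\varphi$. Lemma \ref{l:chart}(1), \eqref{e:raise} and the first inequality of \eqref{e:prof} show that $x'\in\mathcal C'$, for integers $n_v$ that do not depend on $x$ and satisfy $\sum n_v\le CM$. Also \eqref{e:arc} and the last inequality of \eqref{e:prof} give
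\[
\sum_aw_a\ell_a\ge w\cdot x'+(R-1)|m|-C_R|L| .
\]
The points $x'+\sum t_\iota e_\iota$ with $t_\iota\ge0$ also lie in $\mathcal C'$, and integrating in $t$ multiplies $e^{-w\cdot x'}$ by $\prod m_\iota^{-1}$. By Lemma \ref{l:so3}, the surfaces with the given $\varphi$ therefore contribute at most
\[
e^{-(R-1)|m|+C_R|L|}\,e^{C(|m|+M)}\,V_G(w)\prod_\iota m_\iota .
\]
After summing over $\varphi$, the coefficient of $|m|$ in the exponent is at most $C-R$, with $C$ independent of $R$. Take $R=C+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bound}]
Let $L=\bar\ell$ and $c_\iota=\frac12e^{-L_\iota/2}$. By Lemma \ref{l:twist} it suffices to show
\begin{equation}\label{e:goal}
\sum_G\int_{w>0}d\sigma_{\bar m}(w)\int_{\mathcal T_\Sigma(L)}e^{-\sum w_a\ell_a}\,d\mu_{\WP}\le z_\Sigma\,e^{C(n+|L|)-c\cdot\bar m}.
\end{equation}
Write $w=w'+p$ with $w'\in(0,1]^E$ and $p\in\Z_{\ge0}^E$. If $a$ joins $\partial_\iota$ to $\partial_{\iota'}$, then $c_\iota+c_{\iota'}\le\min(1,\ell_a/2)$ by \eqref{e:bas}. So for $q\in\Z^n_{\ge0}$,
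\begin{align*}
\sum_{\partial p=q}e^{-\sum p_a\ell_a}
&\le e^{-c\cdot q}\prod_a\left(1-e^{-\ell_a+\min(1,\ell_a/2)}\right)^{-1}\\
&\le e^{-c\cdot q}\prod_a\coth(\ell_a/2)^C\le e^{-c\cdot q+C|L|}.
\end{align*}
Apply Lemma \ref{l:light} and then \eqref{e:mass} to $w'$, which satisfies $\partial w'=\bar m-q$. The left side of \eqref{e:goal} is then at most
\[
z_\Sigma\,e^{C(n+|L|)}\sum_{0\le q<\bar m}e^{-c\cdot q-|\bar m-q|}.
\]
Since $c_\iota\le\frac12$, the last sum is at most $C^ne^{-c\cdot\bar m}$.
\end{proof}

\textit{Separating multi-geodesics.} Integrating Proposition \ref{p:bound} gives, for any number $L>0$,
\begin{equation}\label{e:count}
\E_g\,\#\Big\{\gamma'\in\mathrm{Mod}_g\cdot\gamma\ \Big|\ \sum_i\ell_{\gamma_i'}\le L\Big\}\le\frac{z_\Sigma}{z_g}\cdot\frac{(CL)^ke^{CL}}{k!}.
\end{equation}

\begin{corollary}\label{c:sep}
For fixed $k$ and $L$, the $\PP_g$-expected number of simple multi-geodesics with at most $k$ components, length at most $L$ and disconnected complement is $O(1/g)$.
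\end{corollary}

\begin{proof}
A topological type is given by one of boundedly many dual graphs and by the Euler characteristics $-h_i$ of the pieces. Put $F(h)=h!\,h^{-3/2}$. By \eqref{e:agg}, $z_\Sigma/z_g\le C_k\prod F(h_i)/F(h)$. Since $\sum_{0<q<h}\binom hq^{-1}\le C/h$, we have $\sum_{0<q<h}F(q)F(h-q)\le CF(h)/h$. The same bound for a bounded number of pieces follows by induction. Now use \eqref{e:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
We may assume that all $k$ components bound both pieces. The type is then determined by $q\le h/2$ and $k\le q+2$, and each multi-geodesic is counted at least $k!$ times in \eqref{e:count}. Put $r=h/q\ge2$ and $L=cq\log r$. By Lemma \ref{l:crude}, \eqref{e:agg} and $\binom hq\ge r^q$,
\[
z_\Sigma/z_g\le Ch^{3/2}(Cq\sqrt r)^kr^{-q}.
\]
As $\sqrt r\log r\le Cr^{2/3}$, the expected number of multi-geodesics of length at most $L$ with a given $q$ is at most
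\[
Ch^{3/2}\,r^{-q+Ccq+2(q+2)/3}\sum_{k}\frac{(Ccq^2)^k}{k!^2}\le Ch^3\,r^{-q/3+Ccq}\,e^{C\sqrt c\,q}.
\]
For small $c$ this is at most $Ch^3(q/h)^{q/4}$. By concavity of $q\log(h/q)$, the sum over $20\le q\le h/2$ is $O(1/h)$.

For $q<20$, \eqref{e:agg} gives $z_\Sigma/z_g=O(1/h)$, while $(CL)^ke^{CL}=O(h^{1/2})$ if $c$ is small. Markov's inequality completes the proof.
\end{proof}

\section{Statistics of short closed geodesics}

\textit{Non-separating multi-geodesics.} From now on $k$ is fixed and $\gamma$ is non-separating. Thus $\Sigma$ is connected and $z_\Sigma/z_g\to1$. Theorem \ref{t:poisson} will follow from the next limit.

\begin{proposition}\label{p:limit}
For every bounded measurable $f\geq0$ on $\R^k_{>0}$ with bounded support,
\[
\lim_{g\to\infty}\E_g\sum_{\gamma'\in\mathrm{Mod}_g\cdot\gamma}f(\ell_{\gamma'_1},\dots,\ell_{\gamma'_k})=\int f(\ell)\prod_{i=1}^k2\Lambda(\ell_i)\,d\ell .
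\]
\end{proposition}

We first write $D_\gamma$ as an expectation. Fix $m\in\R^k_{>0}$. By \eqref{e:mass},
\[
z_\Sigma^{-1}\prod_im_i^2\ \sum_G e^{-w\cdot x}\,dx\,d\sigma_{\bar m}(w),\qquad w>0,\ x\in\mathcal C_G,
\]
is a probability measure on triples $(G,w,x)$. Regard $\partial_\iota$ as a circle of length $\bar m_\iota$ in which an end of $a$ is an interval of length $w_a$ and a corner is a point. Direct both sides of $\gamma_i$ by the orientation of $\gamma_i$, and choose an independent uniform origin on each circle. Denote the resulting law by $\Q=\Q_{g,m}$. Let $t_j\in[0,\bar m_\iota)$ be the position of corner $j$, and take the last corner before the origin as base corner.

Given $\ell$, Lemma \ref{l:chart} turns $x$ into a surface $Y\in\mathcal T_\Sigma(\bar\ell)$. Matching the origins on the two sides of each $\gamma_i$ turns $w$ into a lamination $\lambda$ with uniform twists $\theta$. Put $S_\iota:=\sum_{j\in\partial_\iota}e^{-y_j}$. Choose $\phi\ge0$ with $\int_0^\infty\phi(S)\,dS/S=1$ and set
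\[
\Phi:=\prod_\iota\phi(S_\iota)\int_{\R^k}e^{w\cdot x-\ell_\lambda(X)}\,d\tau .
\]
The function $\prod\phi(S_\iota)$ has integral one on each fiber of $\R^E\to\mathcal T_\Sigma(\bar\ell)$. If $\phi$ is supported in $(0,1)$, it also vanishes outside $\mathcal C_G$, and so
\begin{equation}\label{e:DQ}
D_\gamma(\ell,m)=\frac{z_\Sigma}{\prod_im_i}\,\E_\Q(\Phi).
\end{equation}
For general $\phi$ this holds with $\ge$, also when both sides are restricted to a set of surfaces $Y$.

\medskip
\textit{The process of corners.} Let $\mathcal N_s$ be the number of corners with $y_j\le s$.

\begin{lemma}\label{l:few}
For all $s>0$ we have $\E_\Q(\mathcal N_s\mid G,w)\le C|m|s$.
\end{lemma}

\begin{proof}
Condition on $(G,w)$. For a facet $F=\{y_i=0\}$ of $\mathcal C_G$, let $p_F$ be the density of $y_i$ at $0$. Translation by $\epsilon\sum e_\iota$ shows that $\min_j y_j\ge\epsilon$ has probability $e^{-2|m|\epsilon}$. Hence $\sum_Fp_F=2|m|$.

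Given $j$, choose an arc $a$ whose coefficient in $y_j$ is at least $1/2$. If $y_j(x)\le s$, the ray $x-t\delta_a$ leaves $\mathcal C_G$ at a time $t\le2s$, through a facet whose equation involves $x_a$. The density $e^{-w\cdot x}$ increases along this ray. So the probability that $y_j\le s$ is at most $2s\sum p_F$, summed over those facets. Each facet is used for boundedly many $j$.
\end{proof}

\begin{lemma}\label{l:long}
Every sequence of genera tending to infinity has a subsequence along which, for almost every $m$, we have $\min_ax_a\to\infty$ and $\max_aw_a\to0$ in $\Q_{g,m}$-probability.
\end{lemma}

\begin{proof}
Let $m$ range over a compact set $\mathcal K\subseteq\R^k_{>0}$. Let $\Omega$ be the event that all $S_\iota$ lie in $[1/A,A]$. Lemma \ref{l:few} gives $\Q(S_\iota>A)\le C|m|/A$, and translation along $e_\iota$ gives $\Q(S_\iota<1/A)\le A^{-\bar m_\iota}$. So $\Q(\Omega)\to1$ as $A\to\infty$, uniformly in $g$ and $m$.

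Take $\ell\in[1,2]^k$ and let $\phi$ be a multiple of the indicator function of $[1/A,A]$. On $\Omega$, the positions $\xi_1,\dots,\xi_N$ are bounded above and below. As $x_a\geq0$, Lemma \ref{l:chart}(3) gives $|\ell_a-x_a|\le C_{A,k}$. The upper bound of Lemma \ref{l:twist} then shows that $\Phi$ is bounded below on $\Omega$, uniformly in $g$ and $m$.

By \eqref{e:unfold} and the inequality form of \eqref{e:DQ}, the integral
\[
\int_{\mathcal K}\Q_{g,m}(\Omega\cap\{\min x_a\le R\})\,dm
\]
is thus at most a constant times the expected number of $\gamma'\in\mathrm{Mod}_g\cdot\gamma$ with lengths in $[1,2]$ whose complement has a simple orthogeodesic of length at most $R+C_{A,k}$. Such an arc spans a pair of pants with the boundary components it meets. The boundary of this pair of pants, together with $\gamma'$, is a separating multi-geodesic of bounded length with at most $k+2$ components. So the integral tends to $0$ by Corollary \ref{c:sep}. A diagonal argument over $R$ and $\mathcal K$ gives the first claim.

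For the second, suppose $w_a\ge\epsilon$ and $x_a\ge R$, and put $w'=w-\epsilon\delta_a/2$. Then $e^{-w\cdot x}\le e^{-\epsilon R/2}e^{-w'\cdot x}$. The vector $\partial w'$ takes at most $n^2$ values, all at least $\bar m/2$. Given $w'$, there are at most $2|m|/\epsilon$ choices of $a$. Applying \eqref{e:mass} to $\partial w'$, such an arc exists with probability at most $C_k|m|\epsilon^{-1}e^{-\epsilon R/2}$. The second claim now follows from the first.
\end{proof}

Until the proof of Proposition \ref{p:limit}, we fix such a subsequence and such an $m$.

\begin{proposition}\label{p:corners}
Under $\Q$, the points $(t_j,y_j)$ converge in distribution to a Poisson process of intensity $dt\,dy$ on $\bigsqcup_\iota[0,\bar m_\iota)\times\R_{\ge0}$.
\end{proposition}

\begin{proof}
Fix a partition of each $[0,\bar m_\iota)$ into finitely many intervals. Assign each end of an arc to the interval containing its midpoint. Call a hexagon \textit{exceptional} if one of its corners is within $\max w_a$ of an endpoint of the partition. Call a configuration \textit{$R$-regular} if $\min x_a\ge R$, $\max w_a\le1/R$, and $y_j\ge R$ at all corners of exceptional hexagons.

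Given $(G,w,x)$, each hexagon is exceptional with probability $O(\max w_a)$, because the origins are uniform. By Lemmas \ref{l:few} and \ref{l:long}, for every $R$ the configuration is $R$-regular with probability tending to $1$.

\textit{Step 1: minima.} Let $\varphi\ge0$ be constant on each interval, and take $R>3\max\varphi$. By \eqref{e:raise}, $y_j(\widehat\varphi)=\varphi(t_j)$ outside the exceptional hexagons, and $|y_j(\widehat\varphi)|\le2\max\varphi$ everywhere. Let $\mathcal V$ be the event that $y_j\ge\varphi(t_j)$ for all $j$. Translating $x$ by $\widehat\varphi$ maps regular configurations into $\mathcal V$. Translating by $-\widehat\varphi$ maps regular configurations of $\mathcal V$ into $\mathcal C_G$. Since $w\cdot\widehat\varphi=\int\varphi+O(\max w_a)$, we obtain
\[
\Q(\mathcal V)\to e^{-\int\varphi}.
\]
So the minima of $y_j$ over the intervals converge to independent exponential variables whose rates are the lengths of the intervals. This is also their law for the Poisson process.

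\textit{Step 2: no clusters.} Fix $s>0$ and an integer $P\geq1$. Suppose that all intervals have length at most $1/(sP)$, and let $R=50sP$. In an $R$-regular configuration, call a corner $j$ \textit{crowded} if $y_j\le s$ and some later corner of the same interval $I$ also has $y\le s$.

For such a $j$ and integers $1\le p,q\le P$, let $\varphi$ be $4sp$ on the ends of $I$ after $j$, $4sq$ on those before $j$, and $0$ elsewhere. Translate $x$ by $\widehat\varphi$ and use \eqref{e:raise}. The value $y_j$ increases by $2s(p+q)$. The other corners of the hexagon of $j$, and the corners of exceptional hexagons, have $y\ge R-s$ before the translation and $y>5sP$ after it. At the remaining corners, $y$ increases by $4sp$ after $j$ in $I$, by $4sq$ before $j$ in $I$, and by $0$ outside $I$.

The new point therefore lies in $\mathcal C_G$ and satisfies
\[
y_j\in2s(p+q)+[0,s],\qquad\min\{y_i\mid t_i\in I,\ t_i>t_j\}\in4sp+[0,s].
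\]
For given $G$, $w$, origins and $j$, these conditions determine $(p,q)$, so the $P^2$ images are disjoint. Also $w\cdot\widehat\varphi\le5$. Summing over $j$ and using Lemma \ref{l:few},
\[
e^{-5}P^2\,\E_\Q\#\{\text{crowded corners}\}\le\E_\Q(\mathcal N_{5sP})\le C|m|sP .
\]
Thus, outside an event of probability $C|m|s/P+o(1)$, each interval contains at most one corner with $y\le s$. The same holds for the Poisson process. Combine this with Step 1 and let $P\to\infty$.
\end{proof}

\textit{The limiting integral.} Let $\mathsf G$ be the gamma process, that is, the subordinator with jump measure $e^{-u}du/u$. The variable $\mathsf G(T)$ has density $S^{T-1}e^{-S}/\Gamma(T)$ and is independent of the Dirichlet process $\mathsf D_T(t):=\mathsf G(t)/\mathsf G(T)$, $0\le t\le T$, see \cite{TVY}. For $\ell,T>0$ set
\[
J(\ell,T):=\frac{e^{-\gamma_0T}}{\Gamma(T)}\,\E\exp\left(-\int_0^T\log\Big(\frac1{e^\ell-1}+\mathsf D_T(t)\Big)\,dt\right).
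\]

\begin{lemma}\label{l:J}
Let $\phi$ be continuous and supported in $[1/4,1/2]$. For every $\ell\in\R^k_{>0}$ we have $\E_\Q(\Phi)\to\prod_iJ(\ell_i,2m_i)$.
\end{lemma}

\begin{proof}
Where $\Phi\ne0$, the positions $\xi_1,\dots,\xi_{N+1}$ are bounded above and below. So $\Phi$ is bounded uniformly in $g$, by \eqref{e:arc} and Lemma \ref{l:twist}. We may therefore discard events of vanishing probability.

On the two sides $\pm$ of $\gamma_i$, the end at time $t\in[0,m_i)$ has position
\begin{equation}\label{e:xi}
\xi_i^\pm(t)=\frac{\Xi_i^\pm(m_i)}{e^{\ell_i}-1}+\Xi_i^\pm(t),\qquad\Xi_i^\pm(t):=\sum_{t_j\le t}e^{-y_j+\eta_j},
\end{equation}
where the sum is over the corners of that side. Glue the two charts along the imaginary axis after dilating them by $e^{\pm\tau_i/2}$. This $\tau_i$ agrees with the twist up to sign and translation, so we may use it in the definition of $\Phi$.

On each spun arc, mark the point halfway between its two horocycles. In the chart of either end it has height $\epsilon=e^{-(x_a+\eta_a)/2}=o(1)$. Replace each leaf of $\lambda$ by the broken geodesic through the marked points of the arcs it follows. The segment crossing $\gamma_i$ at time $t$ joins $e^{\tau_i/2}(\xi_i^+,\epsilon^+)$ to $e^{-\tau_i/2}(-\xi_i^-,\epsilon^-)$. Uniformly in $\tau$, it makes angles $o(1)$ with the upward vertical at both endpoints and has length
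\[
2\log\left(e^{\tau_i/2}\xi_i^++e^{-\tau_i/2}\xi_i^-\right)-\log(\epsilon^+\epsilon^-)+o(1).
\]
The segments are long and the turning angles are $o(1)$. Straightening therefore changes the length by $o(1)$ per segment.

The constants $\eta_a$, and the extra factor $e^{\ell_i}$ in the height at the end numbered $N+1$, affect only segments of total measure $O(\max w_a)$. Hence, uniformly in $\tau$,
\[
\ell_\lambda(X)-w\cdot x=\sum_i\int_0^{m_i}2\log\left(e^{\tau_i/2}\xi_i^+(t)+e^{-\tau_i/2}\xi_i^-(t)\right)dt+o(1).
\]

The hexagons of base corners are exceptional in the sense of the previous proof, so the $\eta_j$ in \eqref{e:xi} are negligible. Up to an error $o(1)$, then, $\Phi$ is a bounded continuous function of the measures $d\Xi_i^\pm$. By Lemma \ref{l:few}, corners with $y_j>s\geq1$ contribute $O(se^{-s})$ in mean to these measures. By Proposition \ref{p:corners}, the $\Xi_i^\pm$ converge in distribution to independent subordinators with jump measure $du/u$ on $(0,1]$.

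The limit of $\E_\Q(\Phi)$ factors over $i$, and we drop this index. Compare such a subordinator on $[0,m]$ with $\mathsf G$, using
\[
\int_0^1(1-e^{-u})\frac{du}u-\int_1^\infty e^{-u}\frac{du}u=\gamma_0 .
\]
On the event that its total mass $S$ is at most $1$, its law has density $e^{S-\gamma_0m}$ with respect to the law of $\mathsf G$. On this event, therefore, $\Xi^\pm=S^\pm\mathsf D^\pm$, where $S^\pm$ has density $e^{-\gamma_0m}S^{m-1}/\Gamma(m)$ and $\mathsf D^\pm$ are independent copies of $\mathsf D_m$.

After a translation of $\tau$, the variables $S^\pm$ contribute the factor $(S^+S^-)^{-m}$, and they integrate out because $\int\phi\,dS/S=1$. Substituting $\beta=e^{\tau}/(1+e^{\tau})$ leaves
\[
\frac{e^{-2\gamma_0m}}{\Gamma(m)^2}\int_0^1(\beta(1-\beta))^{m-1}\,
\E\exp\left(-2\int_0^m\log\Big(\frac1{e^\ell-1}+\mathsf D^{\beta}(t)\Big)dt\right)d\beta,
\]
where $\mathsf D^\beta=\beta\mathsf D^++(1-\beta)\mathsf D^-$. A sum of two independent gamma processes is a gamma process run at double speed. So if $\beta$ has the beta law with parameters $(m,m)$, then $\mathsf D^\beta$ has the law of $t\mapsto\mathsf D_{2m}(2t)$. The expression equals $J(\ell,2m)$.
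\end{proof}

\begin{lemma}\label{l:K}
The Laplace transform of $K$ is $H'/H$, and for almost every $\ell$,
\[
\int_0^\infty J(\ell,T)\,\frac{dT}T=2\Lambda(\ell).
\]
\end{lemma}

\begin{proof}
The $N$-th partial sum of the series for $H$ is a rational function of degree $N$. Its poles are $-1,\dots,-N$, and its zeros are $0$ and one point between any two consecutive poles. Taking logarithmic derivatives and letting $N\to\infty$ gives, for $s>0$,
\[
\frac{H'(s)}{H(s)}=\frac1s-\sum_{j\ge1}\left(\frac1{s+j}-\frac1{s+r_j}\right).
\]
This proves the first claim.

Now put $u=e^\ell-1$ and $\xi(t)=1+u\mathsf D_T(t)$. Then
\[
\int_0^\infty e^{-s\ell}\frac{J(\ell,T)}{e^\ell-1}\,d\ell=e^{-\gamma_0T}\int_0^\infty\frac{u^{T-1}}{\Gamma(T)}\,\E\left(\xi(T)^{-s-1}e^{-\int_0^T\log\xi}\right)du .
\]
Replace $\int\log\xi$ by its right-endpoint Riemann sum with $N$ steps of size $\epsilon=T/N$. The $N$ increments of $\xi$ are then integrated against $\prod v_i^{\epsilon-1}dv_i/\Gamma(\epsilon)$. Starting from the last one, apply
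\[
\int_0^\infty(\xi+v)^{-s-1-\epsilon}\,\frac{v^{\epsilon-1}dv}{\Gamma(\epsilon)}=\frac{\Gamma(s+1)}{\Gamma(s+1+\epsilon)}\,\xi^{-s-1}.
\]
The result is $e^{-\gamma_0T}(\Gamma(s+1)/\Gamma(s+1+\epsilon))^N$. Monotone convergence along powers of $2$ gives
\[
\int_0^\infty e^{-s\ell}\frac{J(\ell,T)}{e^\ell-1}\,d\ell=e^{-TH(s)}.
\]
Differentiate in $s$ and integrate against $dT/T$. This shows that $\frac{\ell}{e^\ell-1}\int J\,dT/T$ has Laplace transform $H'/H$, so it equals $K$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
Along a subsequence given by Lemma \ref{l:long}, equation \eqref{e:DQ} and Lemma \ref{l:J} show that
\[
D_\gamma(\ell,m)/z_g\to\prod_iJ(\ell_i,2m_i)/m_i
\]
for all $\ell$ and almost all $m$. Proposition \ref{p:bound} justifies dominated convergence in \eqref{e:unfold}, and Lemma \ref{l:K} evaluates the limit. It does not depend on the subsequence.
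\end{proof}

\textit{Proofs of the main results.} We can now apply the method of moments.

\begin{proof}[Proof of Theorem \ref{t:poisson}]
Suppose that all $A_i$ lie in $(0,L]$. A joint factorial moment of the $N_{A_i}$ is the expected number of ordered $k$-tuples of distinct primitive closed geodesics with lengths in prescribed intervals. Each tuple that forms a non-separating simple multi-curve has $2^k$ orientations. By Proposition \ref{p:limit}, such tuples contribute in the limit the corresponding product of the $\int_{A_i}\Lambda$. Separating simple multi-curves contribute $o(1)$ by Corollary \ref{c:sep}.

For tuples with a crossing we argue as in \cite{MP}. Let $Y$ be the subsurface with geodesic boundary filled by the curves that cross themselves or another curve. Its boundary has length at most $2kL$. The curves cut $Y$ into discs and annuli, so the isoperimetric inequality bounds its area in terms of $k$ and $L$. For large $g$, the boundary of $Y$ and the remaining curves thus form a separating multi-geodesic of bounded length with boundedly many components.

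A subsurface of bounded area contains boundedly many primitive closed geodesics of length at most $L$, by the collar lemma and \cite[Lemma 6.6.4]{Bus} applied to its double. So each multi-geodesic arises from boundedly many tuples, and these tuples also contribute $o(1)$ by Corollary \ref{c:sep}. All joint factorial moments therefore converge to those of the stated Poisson variables.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sys}]
A shortest closed geodesic on $X$ is simple, so Theorem \ref{t:poisson} gives the limit. As $s\to\infty$ we have $H'(s)/H(s)\sim1/(s\log s)$. By Lemma \ref{l:K} and Karamata's Tauberian theorem,
\begin{equation}\label{e:tauber}
\int_0^\epsilon K(\ell)\,d\ell\sim\frac{\epsilon}{|\log\epsilon|}\qquad(\epsilon\to0).
\end{equation}
Finally, $\Lambda(\ell)\sim K(\ell)/2$ as $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:exp}]
The claim on separating geodesics follows directly from Theorem \ref{t:iso}. That theorem also shows that every multi-geodesic cutting $X$ into two connected pieces has length at least $c'=c\log2/(2\pi)$ times the smaller area. By \cite[\S4.5]{Mir13}, the Cheeger constant is then at least $c'/(1+c')$. Cheeger's inequality gives the spectral gap.

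By Corollary \ref{c:sys}, the injectivity radius is at least $1/g$ with probability tending to $1$. Balls of radius $1/g$ then have area at least $g^{-2}$. Their area grows at an exponential rate at least the Cheeger constant until it reaches half the area of $X$. So any two balls of radius $C\log g$ meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}]
Put
\[
K_1(\ell):=K(\ell)-1+e^{-\ell}=\ell\sum_{j\ge1}\int_{r_j}^{j+1}e^{-u\ell}\,du .
\]
This function is positive, it is $O(e^{-r_1\ell})$ at infinity, and $K_1(\ell)/\ell$ decreases. Hence $\ell K_1(\ell)\le2\int_0^\ell K$, and \eqref{e:tauber} gives $K_1(\ell)=O(1/|\log\ell|)$ near $0$. It follows that $0<\kappa<\infty$.

By Lemma \ref{l:K} and analytic continuation, the Laplace transform of $K_1$ at $s>-r_1$ is the logarithmic derivative of $(s+1)H(s)/s$. The latter function equals $1$ at $s=-1$ and $\pi^2/6$ at $s=0$. Since $(e^\ell-1)/\ell=\int_{-1}^0e^{-s\ell}ds$, we get
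\[
\int_0^\infty(\Lambda-\Lambda_{\WP})\,d\ell=\frac12\log\frac{\pi^2}6 .
\]
So $W$ converges almost surely, and it is the density of the Poisson law of intensity $\Lambda$ with respect to that of intensity $\Lambda_{\WP}$. The first formula of the theorem now follows from Theorem \ref{t:poisson}.

By the Cauchy--Schwarz inequality and Theorem \ref{t:MP},
\[
\liminf_{g\to\infty}\frac{\E_{\WP}(B^2)}{\E_{\WP}(B)^2}\ge\frac{\E(W\cdot F(\Pi))^2}{\E(F(\Pi)^2)}.
\]
The exponential formula for Poisson processes gives
\[
\E(W^2)=\exp\int_0^\infty\frac{(\Lambda-\Lambda_{\WP})^2}{\Lambda_{\WP}}\,d\ell=e^\kappa .
\]
Let $F(\Pi)$ tend to $W$ in $L^2$ to conclude.
\end{proof}

\section{Open questions}

\textit{The limit law of the Mirzakhani function.} Theorem \ref{t:var} accounts for the fluctuations of $B$ caused by geodesics of bounded length. We expect that there are no others.

\begin{question}\label{q:1}
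Under the Weil--Petersson measure, does $B/\E_{\WP}(B)$ converge in distribution to $W$? Does its variance converge to $e^\kappa-1$?
\end{question}

Since $W>0$ and $\E(W)=1$, convergence in distribution would imply that the two models have the same asymptotically almost sure properties.

\medskip
\textit{The optimal spectral gap.} We made no attempt to optimize the constants in Corollary \ref{c:exp}.

\begin{question}
Does the first positive Laplace eigenvalue converge to $1/4$ in $\PP_g$-probability?
\end{question}

By the corresponding Weil--Petersson theorem \cite{AM}, this would follow from a positive answer to the first part of Question \ref{q:1}.

\end{document}
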